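\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}

\def \kk {\Bbbk}
\def \KK {\mathbb{K}}
\def \LL {\mathbb{L}}
\def \MM {\mathbb{M}}
\def \QQ {\mathbb{Q}}
\def \ZZ {\mathbb{Z}}
\def \PP {\mathbb{P}}
\def \OO {\mathcal{O}}
\def \EE {\mathcal{E}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Div}{\operatorname{div}}
\def \ge {\geqslant}
\def \le {\leqslant}

\title{Jordan property for threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

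\begin{document}

\begin{abstract}
We classify the threefolds in characteristic $p>0$ whose birational automorphism groups are not $p$-Jordan, provided that the Albanese variety is non-trivial or the canonical class is pseudo-effective. For nilpotent subgroups we obtain such a classification for all threefolds. Both results hold for every~$p$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with finite groups of birational automorphisms over an algebraically closed field $\kk$ of characteristic $p>0$. We call a group \emph{tame} if it is finite of order not divisible by~$p$. A group $\Gamma$ is \emph{$p$-Jordan} if there are constants $J$ and $e$ such that every finite subgroup $G\subset\Gamma$ has a normal abelian tame subgroup of index at most $J|G_p|^e$, where $G_p$ is a $p$-Sylow subgroup of~$G$. Let us say that a variety is of \emph{Zarhin type} if it is birational to $S\times\PP^1$, where $S$ is a variety with a faithful action of a non-zero abelian variety. We prove the following classification.

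\begin{theorem}\label{theorem:main}
Let $X$ be a smooth projective threefold over $\kk$. Assume that $\Alb(X)\neq 0$, or that $K_X$ is pseudo-effective. Then $\Bir(X)$ is $p$-Jordan if and only if $X$ is not of Zarhin type.
\end{theorem}

Every threefold over $\kk$ has a smooth projective model by~\cite{CP}. Among the threefolds of Zarhin type there are some with no counterpart in characteristic zero, such as the products of quasi-hyperelliptic surfaces with~$\PP^1$.

In characteristic zero, the surfaces with non-Jordan birational automorphism groups were found by V.\,Popov \cite{Popov} and Yu.\,Zarhin \cite{Zarhin}, and the threefolds by Yu.\,Prokhorov and C.\,Shramov~\cite{PS2}; see \cite{Yasinsky} for non-closed fields. In characteristic $p$, linear groups are $p$-Jordan by \cite{LP}, and automorphism groups of projective varieties are $p$-Jordan by~\cite{Hu}. Y.\,Chen and C.\,Shramov \cite{CS} proved that $\Bir(S)$ is $p$-Jordan for a surface $S$, unless $S$ is birational to the product of an elliptic curve and~$\PP^1$. We are not aware of an earlier classification in dimension three.

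Theorem~\ref{theorem:main} is deduced from a result that holds in all dimensions. By a \emph{fibration} we mean a dominant rational map $X\dashrightarrow Z$ such that $\KK=\kk(Z)$ is algebraically closed in $\LL=\kk(X)$. Its \emph{geometric fiber} is the variety over $\bar{\KK}$, defined up to birational equivalence, whose function field is the compositum~$\LL\bar{\KK}$. No separability is assumed. We call a fibration \emph{admissible} if
\begin{itemize}
\item $Z$ is smooth and projective, and $K_Z$ is pseudo-effective;
\item the geometric fiber has dimension at most $2$ and trivial Albanese variety;
\item the subfield $\KK\subset\LL$ is preserved by $\Bir(X)$.
\end{itemize}

\begin{theorem}\label{theorem:fibration}
Let $X\dashrightarrow Z$ be an admissible fibration. The following assertions hold.
\begin{itemize}
\item[(i)] There is a constant $c$ such that every tame subgroup of $\Bir(X)$ is generated by at most $c$ elements and has a nilpotent subgroup of class at most $2$ and index at most~$c$.
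\item[(ii)] Suppose that $\Bir(X)$ is not $p$-Jordan. Then $Z$ is birational to a variety with a faithful action of a non-zero abelian variety. Moreover, $\kk(X)=\MM(t)$ for a field $\MM\supset\kk(Z)$ and an element $t$ transcendental over~$\MM$.
\end{itemize}
\end{theorem}

In characteristic zero, the nilpotency assertion is due to A.\,Guld \cite{Guld}, for all varieties. Assertion~(ii) for conic bundles is due to T.\,Bandman and Yu.\,Zarhin \cite{BZ}, and related results for two-dimensional fibers are in~\cite{SV1}. In our setting the generic fiber may be geometrically non-reduced, and it may be geometrically rational while having an ample canonical class.

Theorem~\ref{theorem:main} leaves out the threefolds with trivial Albanese variety whose canonical class is not pseudo-effective. These are never of Zarhin type. We do not prove that their birational automorphism groups are $p$-Jordan. However, for nilpotent subgroups the classification holds with no exceptions.

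\begin{theorem}\label{theorem:nilpotent}
Let $X$ be any threefold over $\kk$. Then the abelian tame subgroups of $\Bir(X)$ have a bounded number of generators, and the following conditions are equivalent.
\begin{itemize}
\item[(a)] The threefold $X$ is not of Zarhin type.
\item[(b)] There is a constant $c$ such that every nilpotent tame subgroup of $\Bir(X)$ has an abelian subgroup of index at most~$c$.
\item[(c)] For all but finitely many primes $\ell$, every finite $\ell$-subgroup of $\Bir(X)$ is abelian.
\end{itemize}
\end{theorem}

For arbitrary tame subgroups we have a conditional result.

\begin{theorem}\label{theorem:conditional}
Let $p>5$. Assume that there are integers $m$ and $N$ such that, for every terminal Fano threefold $Y$ over $\kk$, the divisor $-mK_Y$ is very ample and $h^0(-mK_Y)\le N$. Let $X$ be a threefold over $\kk$ that is not of Zarhin type. Then there is a constant $c$ such that every tame subgroup of $\Bir(X)$ has an abelian subgroup of index at most~$c$.
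\end{theorem}

Boundedness of Fano threefolds in large characteristic is the subject of the recent preprint \cite{Jiang}, which we do not use.

\smallskip
The paper is organized as follows. In \S\ref{section:groups} we collect several facts on finite groups. In \S\ref{section:psef} we treat the base of an admissible fibration, and in \S\ref{section:surfaces} its generic fiber. In \S\ref{section:fibrations} we prove Theorems~\ref{theorem:fibration} and~\ref{theorem:main}. In \S\ref{section:regular} we prove Theorems~\ref{theorem:nilpotent} and~\ref{theorem:conditional}. The three-dimensional Minimal Model Program is needed only for Theorem~\ref{theorem:conditional}.

\smallskip
Varieties over non-closed fields are integral, but need not be geometrically reduced. The Albanese variety is the one that is universal for rational maps. We write $\equiv$ for numerical equivalence. A field extension $\LL\supset\KK$ is called \emph{ruled} if $\LL=\MM(t)$ for a field $\MM\supset\KK$ and an element $t$ transcendental over~$\MM$.

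\section{Finite groups}
\label{section:groups}

In this section we prove auxiliary results about finite groups.

We will use three classical facts. By Minkowski's theorem, the finite subgroups of $\GL_n(\ZZ)$ have bounded orders. By Jordan's theorem, a tame subgroup of $\GL_n$ over a field of characteristic $p$ has an abelian subgroup of index bounded in terms of~$n$, see~\cite{LP}. By the Chermak--Delgado theorem \cite[Theorem~1.41]{Isaacs}, a finite group $G$ with an abelian subgroup of index $i$ has a characteristic abelian subgroup of index at most~$i^2$. Hence it has a characteristic abelian tame subgroup of index at most~$i^2|G_p|$.

\begin{lemma}\label{lemma:center}
Let $G$ be a finite group with a normal subgroup $N$ of order at most $n$, such that $G/N$ is abelian and generated by $r$ elements. Then the center of $G$ has index at most~$n^{n+r}$.
\end{lemma}

\begin{proof}
The group $G$ is generated by at most $n+r$ elements, and each of them has at most $n$ conjugates.
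\end{proof}

\begin{lemma}\label{lemma:p-Jordan}
Let $\Gamma$ be an extension of a $p$-Jordan group by a $p$-Jordan normal subgroup $\Gamma'$. Suppose that the tame subgroups of $\Gamma$ have abelian subgroups of bounded index. Then $\Gamma$ is $p$-Jordan.
\end{lemma}

\begin{proof}
Let $G\subset\Gamma$ be finite. Call a number small if it is at most $J|G_p|^e$ for some $J$ and $e$ independent of~$G$. Put $N=G\cap\Gamma'$. Let $G_1$ be the preimage in $G$ of a tame subgroup of small index in $G/N$, and let $D$ be a characteristic tame subgroup of small index in~$N$.

A $p$-Sylow subgroup $P$ of $N/D$ is also a $p$-Sylow subgroup of $G_1/D$. By the Schur--Zassenhaus theorem, its normalizer in $G_1/D$ has the form $P\rtimes Q$ with $Q$ tame. By the Frattini argument, $G_1/D=(N/D)\cdot Q$. Thus the preimage of $Q$ is a tame subgroup of small index in~$G$. It follows that $G$ has an abelian subgroup of small index, and we conclude by the Chermak--Delgado theorem.
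\end{proof}

\begin{lemma}\label{lemma:semilinear}
Let a tame group $G$ act on a field $\KK\supset\kk$ by $\kk$-automorphisms, with kernel $G_F$. Suppose that $G$ acts semilinearly on a $\KK$-vector space $W$ of dimension at most $n$, and that $G_F$ acts on $W$ faithfully. Suppose also that $G/G_F$ has an abelian subgroup of index at most $n$ with at most $n$ generators. Then $G$ has a nilpotent subgroup of class at most $2$ whose index is bounded in terms of~$n$. The number of generators of $G$ is also bounded in terms of~$n$.
\end{lemma}

\begin{proof}
Choose a characteristic abelian subgroup $D\subset G_F$ of bounded index. The space $W$ is a sum of at most $n$ weight spaces of $D$. In particular $D$ has at most $n$ generators, which gives the last assertion. The weights take values in $\kk^*$, and $G$ fixes $\kk$ pointwise. Therefore the action of $G$ on the characters of $D$ by conjugation permutes the weights. Since $D$ acts faithfully, its centralizer has index at most $n!$ in~$G$.

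Let $G_1$ be the intersection of this centralizer with the preimage of the given abelian subgroup of $G/G_F$. By Lemma~\ref{lemma:center}, the center of $G_1/D$ has bounded index. Its preimage in $G_1$ is nilpotent of class at most~$2$.
\end{proof}

Over a field containing all roots of $1$, a linear algebraic group with arbitrarily large tame subgroups contains a non-trivial split torus, see~\cite{SV2}. We need a variant of this that is uniform in families and applies to non-smooth automorphism group schemes.

\begin{lemma}\label{lemma:torus}
For all $n$ and $d$ there is a constant $c(n,d)$ with the following property. Let $\KK\supset\kk$ be a field, and let $Y\subset\PP^{n-1}_{\KK}$ be a variety cut out by forms of degree~$d$. Suppose that a tame subgroup $G\subset\GL_n(\KK)$ preserves $Y$, acts on it faithfully, and has order greater than $c(n,d)$. Then the extension $\KK(Y)\supset\KK$ is ruled.
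\end{lemma}

\begin{proof}
By Jordan's theorem we may assume that $G$ is abelian. Since $\KK\supset\kk$, we may assume that $G$ lies in the diagonal torus~$T$. Let $I$ be the space of forms of degree $d$ vanishing on~$Y$. The stabilizer of $I$ in $T$ is defined by the equality of the weights of all non-zero Pl\"ucker coordinates of~$I$. For given $n$ and $d$, there are finitely many such systems of equations. Hence the stabilizer is the product of a split torus $T_0$ and a finite group scheme of bounded order. If $G$ is large, then $G\cap T_0(\KK)$ is non-trivial, so that $T_0$ acts non-trivially on~$Y$.

Thus some invariant affine open subset of $Y$ has a non-trivially $\ZZ$-graded coordinate ring. Inverting its non-zero homogeneous elements, we obtain a ring $\MM[t,t^{-1}]$, where $\MM\supset\KK$ is a field.
\end{proof}

\section{Pseudo-effective canonical class}
\label{section:psef}

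In this section we study the base of an admissible fibration. The action on a quotient of the N\'eron--Severi group is used as in \cite{PS1}, but we do not need a quasi-minimal model.

Let $D$ be a big divisor on a smooth projective variety~$Z$. We say that a prime divisor is \emph{rigid for $D$} if it is a component of $N$ whenever $D\equiv A+N$, where $A$ is an ample $\QQ$-divisor and $N$ is an effective $\QQ$-divisor. The next lemma is known, cf.~\cite{FKL}.

\begin{lemma}\label{lemma:rigid}
The prime divisors rigid for $D$ are linearly independent in $\NS(Z)_{\QQ}$. If $F\equiv D$, and all components of the negative part of $F$ are rigid for $D$, then $F$ is effective.
\end{lemma}

\begin{proof}
Fix a decomposition $D\equiv A+N$. Let $R\equiv 0$ be a non-zero combination of rigid divisors. We may assume that $R$ has a negative coefficient. For the largest $t$ such that $N+tR$ is effective, this divisor misses a rigid divisor, which is impossible.

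Similarly, let $t$ be the largest number in $[0,1]$ such that $N'=(1-t)N+tF$ is effective. If $t<1$, then $N'$ misses a rigid divisor, while $D\equiv(1-t)A+N'$. Hence $t=1$.
\end{proof}

Recall the Nishi--Matsumura theorem, see~\cite{Brion}: if an abelian variety $A$ acts faithfully on a smooth variety $U$, then there is an equivariant morphism $U\to A/N$ for some finite subgroup scheme $N\subset A$.

\begin{proposition}\label{proposition:psef}
Let $Z$ be a smooth projective variety over $\kk$ with pseudo-effective canonical class. Then there are a constant $c$ and an abelian variety $A$ acting faithfully on a birational model of $Z$, such that $[G:G\cap A(\kk)]\le c$ for every finite subgroup $G\subset\Bir(Z)$. If $\Alb(Z)=0$, then $A=0$.
\end{proposition}

\begin{proof}
Let $H$ be an effective ample divisor. The divisors $D_m=mK_Z+H$, $m\ge 0$, are big. Every $\varphi\in\Bir(Z)$ is defined in codimension one, so that it gives a pull-back $\varphi^*$ on divisors. Denote by $\Sigma$ the set of prime divisors contracted by at least one element of $\Bir(Z)$.

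Let $E$ be contracted by $\varphi$. Put $\psi=\varphi^{-1}$, and let $b$ be the multiplicity of $E$ in $\varphi^*\psi^*H$. A section of $nD_m$ is a rational $nm$-canonical form $s$ with $\Div(s)\ge -nH$. One has $\Div(\psi^*s)\ge -n\psi^*H$. The Jacobian of $\varphi$ vanishes along $E$, and thus
$$
\Div(s)=\Div(\varphi^*\psi^*s)\ge nmE-n\varphi^*\psi^*H.
$$
If $m>b$, we see that $E$ lies in the base locus of $|nD_m|$ for all $n$. Hence $E$ is rigid for~$D_m$. By Lemma~\ref{lemma:rigid} the set $\Sigma$ is finite. Fix $D=nD_m$ such that all elements of $\Sigma$ are rigid for $D$, and $|D|$ defines a birational map.

The group $\Bir(Z)$ permutes the prime divisors outside $\Sigma$. It also acts on $\Alb(Z)$, and the Albanese morphism $\alpha$ is equivariant. Therefore, it acts by pull-backs on the finitely generated group $\NS(Z)/\langle\Sigma\rangle$. Let $\Gamma$ be the subgroup that acts trivially on the latter group, and acts by translations on $\Alb(Z)$. The endomorphisms of $\Alb(Z)$ form a lattice. So by Minkowski's theorem the finite subgroups of $\Bir(Z)/\Gamma$ have bounded orders.

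For $P\in\Pic^0(\Alb(Z))$, put $V_P=H^0(Z,\OO(D)\otimes\alpha^*P)$. Let $\EE\subset\alpha_*\OO(D)$ be the sum of the images of all the sheaves $V_P\otimes P^{-1}$. Then $Z$ maps birationally onto a closed subvariety $Z'\subset\PP(\EE)$.

Take $\varphi\in\Gamma$, and let $\tau$ be the corresponding translation. We have
$$
\varphi^*(nH)\sim nH+\alpha^*Q+R,
$$
where $Q\in\Pic^0(\Alb(Z))$ and $R$ is supported on~$\Sigma$. Thus the pull-back of forms sends an element of $V_P$ to a rational section of $\OO(D)\otimes\alpha^*(\tau^*P\otimes Q)$ with poles only along~$\Sigma$. By Lemma~\ref{lemma:rigid} this section is regular. We obtain an injective homomorphism $\tau^*\EE\to\EE\otimes Q$. It is an isomorphism, because the two sheaves have the same Hilbert polynomial. Hence $\varphi$ is induced by an automorphism of $\PP(\EE)$. This automorphism preserves the numerical classes of $\OO(1)$ and of all pull-backs from $\Alb(Z)$.

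We conclude that $\Gamma$ lies in the group of automorphisms of $Z'$ preserving an ample numerical class. This is an algebraic group with finitely many components. Let $A$ be its reduced neutral component. The variety $Z$ is not ruled, since all $D_m$ are big. So $A$ contains neither an additive nor a multiplicative group, and by Chevalley's theorem it is an abelian variety. This gives the required bound. The last assertion follows from the Nishi--Matsumura theorem.
\end{proof}

\section{Curves and surfaces}
\label{section:surfaces}

In this section we study tame groups acting on curves and surfaces over non-perfect fields. We start with the equivariant Minimal Model Program.

\begin{lemma}\label{lemma:MMP}
Let $Y$ be a regular projective variety over a field of characteristic $p$, with a faithful action of a tame group~$G$. Assume that either $\dim Y=2$, or $Y$ is a threefold over $\kk$, $p>5$, and $K_Y$ is not pseudo-effective. Then $Y$ is equivariantly birational to a terminal projective variety $Y'$ such that one of the following holds:
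\begin{itemize}
\item $\dim Y=2$ and $K_{Y'}$ is nef;
\item there is an equivariant morphism $\pi\colon Y'\to B$ such that $\pi_*\OO_{Y'}=\OO_B$, $\dim B<\dim Y$, and $-K_{Y'}$ is $\pi$-ample.
\end{itemize}
\end{lemma}

\begin{proof}
By the Hurwitz formula, $K_Y$ is the pull-back of $K_{Y/G}+\Delta$ for a boundary~$\Delta$. Since $G$ is tame, the log discrepancy of a divisor over $Y$ equals that of its image over $(Y/G,\Delta)$, multiplied by the ramification index. In particular, $(Y/G,\Delta)$ is a $\QQ$-factorial Kawamata log terminal pair. Run the Minimal Model Program for this pair, see \cite{Tanaka1} and~\cite{BW}. Let $Y'$ be the normalization of the result in the function field of~$Y$. Discrepancies do not decrease in this process, and they increase for the contracted divisors. Hence $Y'$ is terminal. If the result is a Mori fiber space, we obtain $\pi$ by Stein factorization.
\end{proof}

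Recall that terminal surfaces are regular. Let $Y$ be a regular projective surface with $H^0(\OO_Y)=\KK$. We will use the following facts.

If $-K_Y$ is ample, then $-12K_Y$ is very ample. Such surfaces form a bounded family, provided that $[\KK:\KK^p]$ is bounded. Both assertions are proved in~\cite{Tanaka2}.

A morphism $\pi\colon Y\to C$ to a curve is called a \emph{conic bundle} if $\pi_*\OO_Y=\OO_C$ and $-K_Y$ is $\pi$-ample. In this case $\EE=\pi_*\OO(-K_Y)$ is a vector bundle of rank $3$, and $Y\subset\PP(\EE)$ is a family of conics. A reducible fiber over a closed point $P$ is a sum of two exceptional curves. Contracting either of them gives a conic bundle and increases $K_Y^2$ by $\deg P$. We call a conic bundle \emph{minimal} if all its fibers are irreducible. For these facts see \cite[\S10.1]{Kollar} and~\cite{BFSZ}.

\begin{lemma}\label{lemma:K-square}
The numbers $K_Y^2$ are bounded from below when $Y$ ranges over the minimal conic bundles birational over $\KK$ to a given surface.
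\end{lemma}

\begin{proof}
By \cite{BFSZ}, any two birational regular Mori fiber surfaces are connected by a chain of Sarkisov links. For a link over a point, both ends are dominated by a regular del Pezzo surface, so that both have $K^2\ge 1$. For a link over a curve, the ends are obtained from a conic bundle by contracting the two components of one fiber, so that they have the same~$K^2$. Thus $\min(K_Y^2,1)$ is a birational invariant.
\end{proof}

For the rest of this section, $\KK$ is a finitely generated extension of~$\kk$. We call a normal projective variety $Y$ with $H^0(\OO_Y)=\KK$ \emph{geometrically rational} if $(Y_{\bar{\KK}})_{\mathrm{red}}$ is rational.

\begin{lemma}\label{lemma:curves}
For every $g$ there is a constant $c(g)$ with the following property. Let $C$ be a geometrically rational regular curve over $\KK$ with $h^1(\OO_C)=g$. If $\Aut(C)$ has a tame subgroup of order greater than $c(g)$, then $C\cong\PP^1$.
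\end{lemma}

\begin{proof}
The group acts faithfully on the normalization $\PP^1$ of $(C_{\bar{\KK}})_{\mathrm{red}}$. The normalization map is bijective, since $C$ is normal. Passing to a subgroup of index at most $12$, we may assume that the group is cyclic, say of order~$n$. It fixes two geometric points of $C$ and acts freely on the others. Let $\delta\ge 2$ be the total degree of the corresponding closed points, and let $g'$ be the arithmetic genus of the quotient. Put $u=2g'-2+\delta$, so that $u\ge\delta-2\ge 0$. The Hurwitz formula gives
$$
2g-2=nu-\delta\ge (n-1)u-2.
$$
If $n>2g+1$, then $u=0$, and hence $g=0$. Thus $C$ is embedded by $|-K_C|$ as a plane conic, and it remains to apply Lemma~\ref{lemma:torus}.
\end{proof}

For perfect fields, results close to the next one are contained in \cite{BZ} and~\cite{SV1}.

\begin{proposition}\label{proposition:ruled}
Let $\LL$ be the function field of a geometrically rational curve or surface over $\KK$. Suppose that $\Aut(\LL/\KK)$ has tame subgroups of arbitrarily large order. Then the extension $\LL\supset\KK$ is ruled.
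\end{proposition}

\begin{proof}
For curves this follows from Lemma~\ref{lemma:curves}. Consider the case of a surface, and suppose that the extension is not ruled. We will bound the order of a tame subgroup~$G$. The minimal resolution of a normal projective $G$-model is a regular $G$-model. Let $Y$ be the surface obtained from it by Lemma~\ref{lemma:MMP}.

First, suppose that $K_Y$ is nef. Then $Y$ is the unique regular model with this property, and so it does not depend on~$G$. Choose a finite purely inseparable extension $\KK'\supset\KK$ such that the normalization $Y'$ of $(Y_{\KK'})_{\mathrm{red}}$ is geometrically normal. Numerically trivial line bundles on $Y'$ are trivial, because $Y'$ is geometrically rational. A power of the Frobenius morphism of $Y$ factors through~$Y'$. Hence numerically trivial line bundles on $Y$ are annihilated by some power $q$ of~$p$.

Let $H$ be very ample. By Minkowski's theorem, a subgroup of bounded index in $G$ preserves the numerical class of $H$, and thus preserves the linear system $|qH|$. The line bundle $\OO(NqH)$, where $N=h^0(qH)$, is linearizable for this subgroup. So $|G|$ is bounded by Lemma~\ref{lemma:torus}.

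If $-K_Y$ is ample, then $|G|$ is bounded by Lemma~\ref{lemma:torus} applied to the embedding given by $|-12K_Y|$.

We are left with an equivariant conic bundle $Y\to C$. The kernel of the action of $G$ on $C$ is bounded by Lemma~\ref{lemma:torus} applied to the generic fiber. The curve $C$ is geometrically rational, and $h^1(\OO_C)\le h^1(\OO_Y)$, where the latter number depends only on~$\LL$. By Lemma~\ref{lemma:curves} we may assume that $C\cong\PP^1$. It suffices to bound the order $n$ of the automorphism of $C$ induced by an element $\sigma\in G$.

Contract one component in each reducible fiber, and denote the resulting minimal conic bundle by~$Y_0$. If $p=2$, then $\sigma$ has odd order, and we make this choice $\sigma$-invariantly. Write
$$
Y_0\subset\PP\big(\OO(a_1)\oplus\OO(a_2)\oplus\OO(a_3)\big),\qquad Y_0\sim 2\xi+bF,
$$
where $\xi$ is the tautological class, $\xi\vert_{Y_0}=-K_{Y_0}$, and $F$ is a fiber. Put $d=K_{Y_0}^2$. Adjunction gives $a_1+a_2+a_3=d-2$ and $b=4-d$. The generic fiber has no rational points, since $\LL$ is not ruled. So the diagonal coefficients in the equation of $Y_0$ are non-zero, which means that $2a_i+b\ge 0$ for all~$i$. Adding these inequalities, we get $d\le 8$. By Lemma~\ref{lemma:K-square}, there are only finitely many possibilities for $d$, and thus for $b$ and~$a_i$.

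If $p=2$, embed $Y_0$ by $|-K_{Y_0}+2sF|$ for a fixed large~$s$. This divisor is $\sigma$-linearized, because $-2F$ is the pull-back of~$K_C$. The dimension of the ambient space and the degrees of the equations are bounded. Hence $n$ is bounded by Lemma~\ref{lemma:torus}.

Finally, let $p\neq 2$, and suppose that $n>\max(2,8-d)$. The eigenvalues of a matrix representing $\sigma$ on $C$ are $\lambda$ and $\zeta\lambda$, where $\zeta\in\kk^*$ has order~$n$. Their sum lies in $\KK$, so $\lambda\in\KK$. Thus $\sigma$ acts as $t\mapsto\zeta t$ in a suitable coordinate. The class $\theta\in\Br(\KK(t))$ of the generic fiber is $\sigma$-invariant. It is unramified outside the discriminant of $Y_0$, which has degree $8-d<n$. Therefore, it can be ramified only at $0$ and~$\infty$. By the Faddeev exact sequence (see~\cite{GS}), we have
$$
\theta=(a,t)+\beta,\qquad a\in\KK^*,\quad \beta\in\Br(\KK).
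$$
If $a$ is a square, then the generic fiber is defined over $\KK$, and $\LL$ is ruled. Otherwise, the index of $\theta$ over $\KK((t))$ is twice the index of $\beta$ over $\KK(\sqrt{a})$. Hence $\beta=(a,a')$ for some $a'\in\KK^*$. Then the generic fiber is the conic $x^2-ay^2=a't$, so that $\LL=\KK(x,y)$. Both cases contradict our assumption.
\end{proof}

\section{Fibrations}
\label{section:fibrations}

In this section we prove Theorems~\ref{theorem:fibration} and~\ref{theorem:main}.

\begin{proof}[Proof of Theorem~\ref{theorem:fibration}]
Put $\KK=\kk(Z)$, $\LL=\kk(X)$, and $\Gamma_F=\Aut(\LL/\KK)$. There is an exact sequence
$$
1\to\Gamma_F\to\Bir(X)\to\Bir(Z).
$$
Let $G\subset\Bir(X)$ be tame, and put $G_F=G\cap\Gamma_F$. Let $A$ be the abelian variety provided by Proposition~\ref{proposition:psef} for~$Z$. Then $G/G_F$ has an abelian subgroup of bounded index with at most $2\dim A$ generators.

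The group $\Gamma_F$ embeds into the birational automorphism group of the geometric fiber. This fiber is a point, a rational curve, a rational surface, or a non-ruled surface with trivial Albanese variety. In the last case the finite subgroups of $\Gamma_F$ have bounded orders, by Proposition~\ref{proposition:psef} applied over~$\bar{\KK}$. So in the first and the last cases assertion~(i) follows from Lemma~\ref{lemma:center}.

Suppose that the geometric fiber is a rational curve or surface. Let $\KK'$ be the perfect closure of~$\KK$. The group $G$ acts on $\KK'$ and on $\LL\KK'$. Choose a regular projective $G$-model $Y$ of $\LL\KK'$ over the field $\KK_0=(\KK')^G$. Then $Y$ is smooth and geometrically rational over $\KK'$. By Lemma~\ref{lemma:semilinear}, it is enough to find a semilinear representation $W$ of $G$ over $\KK'$ that has bounded dimension and is faithful on~$G_F$. By Lemma~\ref{lemma:MMP}, we may assume that $Y$ is a conic, a del Pezzo surface, or an equivariant conic bundle $\pi\colon Y\to C$ over a conic. In the first two cases take $W=H^0(Y,-3K_Y)$, so that $\dim W\le 55$.

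In the third case there is a non-empty $G$-invariant finite subscheme $\Phi\subset C$ of degree at most~$12$. Indeed, if $G_F$ acts non-trivially on $C$, take the geometric points whose stabilizers in $G_F$ have maximal order. The bound then follows from the list of tame subgroups of $\PGL_2$. If $G_F$ acts trivially, then $C$ descends to a conic over $\KK_0$, which has a point of degree at most~$2$. Put $\EE=\pi_*\OO(-K_Y)$ and
$$
W=H^0(C,-K_C)\oplus H^0(\Phi,\EE\vert_\Phi).
$$
Then $\dim W\le 39$. An element of $G_F$ acting trivially on $W$ acts trivially on $C$, and so acts linearly on~$\EE$. Being tame, it splits $\EE$ into a direct sum of eigenbundles. Since it is trivial on a fiber of $\EE$, it is trivial on $\EE$, and hence on~$Y$. This proves assertion~(i).

Now suppose that $\Bir(X)$ is not $p$-Jordan. The group $\Bir(Z)$ is $p$-Jordan by Proposition~\ref{proposition:psef}. The group $\Gamma_F$ is $p$-Jordan as well, since this holds for $\PGL_2(\bar{\KK})$ by \cite{LP} and for $\Bir(\PP^2_{\bar{\KK}})$ by~\cite{CS}. By Lemma~\ref{lemma:p-Jordan}, the tame subgroups of $\Bir(X)$ do not have abelian subgroups of bounded index. Hence $A\neq 0$, for otherwise $G_F$ would have bounded index in~$G$. By Lemma~\ref{lemma:center}, the orders of the groups $G_F$ are unbounded. So the geometric fiber is a rational curve or surface, and $\LL\supset\KK$ is ruled by Proposition~\ref{proposition:ruled}. This proves assertion~(ii).
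\end{proof}

The next construction goes back to~\cite{Zarhin}.

\begin{lemma}\label{lemma:Zarhin}
Let $X$ be a variety of Zarhin type. Then $\Bir(X)$ contains a non-abelian group of order $\ell^3$ for all but finitely many primes~$\ell$. In particular, $\Bir(X)$ is not $p$-Jordan. Furthermore, $\Alb(X)\neq 0$.
\end{lemma}

\begin{proof}
Let $X$ be birational to $S\times\PP^1$, where an abelian variety $A\neq 0$ acts faithfully on~$S$. We may assume that $S$ is smooth. By the Nishi--Matsumura theorem there is an equivariant morphism $h\colon S\to B=A/N$ with $N$ finite. This gives the last assertion.

Let $\Theta$ be an ample line bundle on~$B$. For large $\ell$, the map $A[\ell]\to B[\ell]$ is an isomorphism, and the commutator pairing of the theta group of $\Theta^{\ell}$ is non-degenerate on $B[\ell]$, see~\cite[\S23]{Mumford}. Two points of $B[\ell]$ with non-trivial pairing lift to elements of order $\ell$ that generate a non-abelian group of order~$\ell^3$. This group acts faithfully on the total space of $h^*\Theta^{\ell}$, which is birational to~$X$.
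\end{proof}

\begin{lemma}\label{lemma:admissible}
A threefold $X$ satisfying the assumptions of Theorem~\ref{theorem:main} has an admissible fibration with a base of positive dimension.
\end{lemma}

\begin{proof}
If $K_X$ is pseudo-effective, take the identity map. Recall that in any characteristic a smooth projective variety whose canonical class is not pseudo-effective is uniruled, see~\cite{FL}. So we may assume that $X$ is uniruled and $\Alb(X)\neq 0$.

Suppose that $X$ dominates a non-uniruled surface. Taking the algebraic closure of its function field in $\LL=\kk(X)$, we get a fibration $X\dashrightarrow Z$ over a non-uniruled smooth projective surface. It contracts every covering family of rational curves. Therefore, its geometric fiber is a rational curve, and $\kk(Z)$ is preserved by $\Bir(X)$. Thus this fibration is admissible.

Suppose that $X$ dominates no such surface. Subvarieties of abelian varieties are not uniruled, so the image of the Albanese morphism is a curve. Stein factorization gives a fibration $X\to Z$ over a curve of positive genus, and $\KK=\kk(Z)$ is preserved by $\Bir(X)$. The geometric fiber $S$ is a uniruled surface. It remains to show that $\Alb(S)=0$.

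Otherwise, the Albanese image of $S$ is a curve. Let $\bar{\MM}$ be the algebraic closure of its function field in $\LL\bar{\KK}$, and put $\MM=\bar{\MM}\cap\LL$. The field $\bar{\MM}$ is preserved by all automorphisms of the normal extension $\LL\bar{\KK}\supset\LL$. Hence the minimal polynomials over $\LL$ of the elements of $\bar{\MM}$ have coefficients in~$\MM$. So $\MM$ is the function field of a surface fibered over~$Z$. Since $\MM$ is algebraically closed in $\LL$, the extension $\bar{\MM}\supset\MM\bar{\KK}$ is purely inseparable. Thus both the base and the geometric fiber of this surface have positive genus. Such a surface is not uniruled, which gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
If $X$ is of Zarhin type, apply Lemma~\ref{lemma:Zarhin}. Conversely, suppose that $\Bir(X)$ is not $p$-Jordan. Let $X\dashrightarrow Z$ be the fibration from Lemma~\ref{lemma:admissible}, and put $\KK=\kk(Z)$. By Theorem~\ref{theorem:fibration}(ii), a non-zero abelian variety acts faithfully on a model of $Z$, and $\kk(X)=\MM(t)$ with $\MM\supset\KK$. In particular, $\dim Z\le 2$. If $\dim Z=2$, then $\MM=\KK$, and $X$ is of Zarhin type.

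Let $\dim Z=1$. Then $Z$ is an elliptic curve, and $\MM$ is the function field of a regular projective curve $C$ over~$\KK$. If $h^1(\OO_C)=0$, then $C\cong\PP^1$ by Tsen's theorem. In this case $X$ is birational to $(Z\times\PP^1)\times\PP^1$, which is of Zarhin type.

Suppose that $h^1(\OO_C)>0$, and let $S$ be a smooth projective surface with $\kk(S)=\MM$. It is not ruled, since a ruling would coincide with the fibration over~$Z$. So $K_S$ is pseudo-effective. We claim that $\varphi(\MM)\subset\MM$ for every $\varphi\in\Bir(X)$. One has $[\KK:\KK^p]=p$, so the extension $\MM\supset\KK$ is separable by MacLane's theorem. The field $\varphi(\MM)$ is the function field of a regular curve $C'$ over $\KK$ with $h^1(\OO_{C'})>0$, and the curve $C'_{\MM}$ is again regular. If $\varphi(\MM)\not\subset\MM$, then the function field of $C'_{\MM}$ embeds into $\MM(t)$, contrary to L\"uroth's theorem. This proves the claim.

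Thus $X\dashrightarrow S$ is an admissible fibration. Applying Theorem~\ref{theorem:fibration}(ii) to it, we see that $X$ is of Zarhin type.
\end{proof}

\section{Threefolds with trivial Albanese variety}
\label{section:regular}

In this section we consider the remaining threefolds and prove Theorems~\ref{theorem:nilpotent} and~\ref{theorem:conditional}.

\begin{lemma}\label{lemma:chi}
Let $X$ be a smooth projective threefold such that $\Alb(X)=0$ and $K_X$ is not pseudo-effective. Then $\chi(\OO_X)\ge 1$.
\end{lemma}

\begin{proof}
The tangent space to the Picard scheme is $H^1(\OO_X)$, and the obstructions lie in $H^2(\OO_X)$. Hence $0=\dim\Pic^0(X)\ge h^1(\OO_X)-h^2(\OO_X)$. On the other hand, $h^3(\OO_X)=h^0(K_X)=0$.
\end{proof}

\begin{lemma}\label{lemma:model}
Let $X$ be a threefold over $\kk$. Every tame subgroup $G\subset\Bir(X)$ acts regularly on a smooth projective model of~$X$.
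\end{lemma}

\begin{proof}
By \cite{CP}, the field $\kk(X)^G$ has a smooth projective model on which the branch locus of the extension $\kk(X)$ lies in a simple normal crossing divisor. By Abhyankar's lemma, the normalization of this model in $\kk(X)$ is log regular, and $G$ preserves its log structure. Now apply the functorial projective desingularization of log regular schemes~\cite[\S3.4]{IT}.
\end{proof}

We will use the following result of O.\,Haution.

\begin{theorem}[{\cite[Theorem~4]{Haution}}]\label{theorem:Haution}
Let $\ell\neq p$ be a prime, and let $Y$ be a smooth projective variety of dimension $n>0$ over $\kk$. Suppose that some Chern number of $Y$ is not divisible by $\ell^{s+1}$. Then every finite $\ell$-group acting faithfully on $Y$ embeds into $\GL_{\ell^sn}(\kk)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem:nilpotent}]
Clearly (b) implies (c), and (c) implies (a) by Lemma~\ref{lemma:Zarhin}. We have to bound the number of generators and to show that (a) implies~(b). We may assume that $X$ is smooth and projective. Under the assumptions of Theorem~\ref{theorem:main}, both assertions follow from that theorem, Lemma~\ref{lemma:admissible}, and Theorem~\ref{theorem:fibration}(i).

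Otherwise, the number $e=24\chi(\OO_X)$ is positive by Lemma~\ref{lemma:chi}. It is the same for all smooth projective models of $X$ by \cite{CR}, and it equals the Chern number $c_1c_2$ by the Riemann--Roch theorem. Let $\ell\neq p$ be a prime. By Lemma~\ref{lemma:model} and Theorem~\ref{theorem:Haution}, every finite $\ell$-subgroup of $\Bir(X)$ embeds into $\GL_{3e}(\kk)$. Thus the abelian tame subgroups have at most $3e$ generators. If $\ell$ does not divide $e$, then $\ell>3$ and the subgroup embeds into $\GL_3(\kk)$, so it is abelian. For the finitely many remaining primes we apply Jordan's theorem. Since a finite nilpotent group is the product of its Sylow subgroups, we obtain~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:conditional}]
By Theorem~\ref{theorem:main}, we may assume that $\Alb(X)=0$, and that no smooth projective model of $X$ has a pseudo-effective canonical class. By Theorem~\ref{theorem:nilpotent}, it suffices to find a nilpotent subgroup of bounded index in a tame group $G\subset\Bir(X)$. By Lemmas~\ref{lemma:model} and~\ref{lemma:MMP}, the group $G$ acts on a terminal model $Y$ with an equivariant morphism $\pi\colon Y\to B$, where $\dim B\le 2$ and $-K_Y$ is $\pi$-ample. Note that $\Alb(B)=0$.

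If $B$ is a point, then $G$ acts faithfully on $H^0(Y,-mK_Y)$, and we apply Jordan's theorem. If $B$ is a curve, then $B\cong\PP^1$, and the generic fiber $F$ is a regular del Pezzo surface. In this case we apply Lemma~\ref{lemma:semilinear} to the space $H^0(F,-12K_F)$, whose dimension is bounded by~\cite{Tanaka2}.

Let $B$ be a surface. Then $F$ is a smooth conic, because $p\neq 2$. Suppose first that $B$ is rational. By \cite{CS}, and by Theorem~\ref{theorem:fibration}(i) applied to the map from $\PP^2$ to a point, the image of $G$ in $\Bir(B)$ has an abelian subgroup of bounded index with a bounded number of generators. So we can apply Lemma~\ref{lemma:semilinear} to $H^0(F,-K_F)$.

If $B$ is not rational, then it is not ruled. Replace it by a smooth projective model, so that $K_B$ is pseudo-effective. Take $\varphi\in\Bir(X)$, and choose a smooth projective model $\tilde{X}$ on which both $\pi$ and $\pi\circ\varphi$ are morphisms. A general fiber $R$ of $\pi\circ\varphi$ is a smooth rational curve with trivial normal bundle. Thus $T_{\tilde{X}}\vert_R$ is nef. Since $\pi$ is generically smooth, $\pi^*T_B\vert_R$ is nef as well. If $\pi(R)$ were a curve, it would be a free rational curve on $B$, which is impossible. Therefore $\varphi$ preserves $\kk(B)$, and the fibration $X\dashrightarrow B$ is admissible. As $\Alb(B)=0$, the group $\Bir(X)$ is $p$-Jordan by Theorem~\ref{theorem:fibration}(ii) and the Nishi--Matsumura theorem.
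\end{proof}

\end{document}
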